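\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calD}{\mathcal{D}}

\title{Counting independent sets of a fixed size in graphs with few vertices of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Engbers and Galvin conjectured that for $t\geq 3$ and $n\geq 2\delta$, the graph $K_{\delta,n-\delta}$ has the most independent sets of size $t$ among $n$-vertex graphs of minimum degree $\delta$. Gan, Loh and Sudakov proved this, and Chase found the maximum for all $n$.

We extend these results to graphs in which $k$ vertices are exempt from the degree condition. For all $t\geq 3$ and $k\leq n-\delta-3$, a complete multipartite graph together with $k$ isolated vertices is extremal whenever $(n-\delta-k-1)\binom{k}{t-2}\leq\binom{n-\delta-2}{t-2}$, and for $n=2\delta+k+2$ this condition is also necessary. For fixed $t\geq 4$ and $\delta/n$ bounded away from $1/2$ from below, we allow linearly many exceptional vertices, each with its own lower bound on degree, and again find the exact maximum. When $\delta/n$ is small we obtain the best possible proportion of exceptional vertices.
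\end{abstract}

\section{Introduction and statement of results}

A set of vertices in a finite simple graph $G$ is {\em independent} if no two of its members are adjacent. We write $i_t(G)$ for the number of independent sets of size $t$. A basic extremal problem is to maximize $i_t(G)$ over a family of graphs, and here the families will be defined by lower bounds on degrees.

Galvin \cite{Galvin} raised this problem for $n$-vertex graphs of minimum degree $\delta$, and Alexander, Cutler and Mink \cite{ACM} solved it for bipartite graphs. The main theorem of Engbers and Galvin \cite{EG} gives $i_t(G)\leq i_t(K_{\delta,n-\delta})$ when $\delta\in\{2,3\}$ and $t\geq 3$, and when $\delta\geq3$ and $t\geq 2\delta+1$. They conjectured the same bound for all $t\geq 3$ and $n\geq 2\delta$. Law and McDiarmid \cite{LM} confirmed this for $\delta=o(n^{1/3})$, and Gan, Loh and Sudakov \cite{GLS} proved it in full. The latter authors also proposed an extension to $n<2\delta$ and reduced it to the case $t=3$, which was settled by Chase \cite{Chase}. Chao and Dong \cite{CD} later gave a short proof that treats all $t$ together.

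To state the outcome alongside our results, let $\calG(n,\delta,k)$ be the family of $n$-vertex graphs in which all but at most $k$ vertices have degree at least $\delta$. For $k<n-\delta$, let $M(n,\delta,k)\in\calG(n,\delta,k)$ consist of $k$ isolated vertices and a complete multipartite graph on $n-k$ vertices, with all parts of size $n-\delta-k$ except possibly for one smaller part.

\begin{theorem}[\cite{GLS,Chase}]\label{thm-known}
For $t\geq 3$, $\delta<n$ and $G\in\calG(n,\delta,0)$, we have $i_t(G)\leq i_t(M(n,\delta,0))$.
\end{theorem}

Related work has mostly been phrased in terms of cliques in the complement. Chakraborti and Chen \cite{CC} fixed the number of edges in place of the number of vertices, and Kirsch and Radcliffe \cite{KR} added a bound on the clique number. Closer to our aim are results that relax the degree condition. Kirsch and Nir \cite{KN} replaced it with local weights, Chao, Dong, Shen and Yang \cite{CDSY} with a bound on a norm of the degree sequence, and Zhao and Peng \cite{ZP} with the exclusion of a tree.

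\medskip

We relax the condition by allowing it to fail at some vertices. Deleting those vertices, or adding edges at them, and then applying Theorem \ref{thm-known} does not give the exact maximum. Indeed, once there are too many of them the extremal graph changes. Our main theorem gives exact answers, and locates this change at both ends of the range $n\geq 2\delta+k$. The case $k=0$ of its first part is Theorem \ref{thm-known}.

For $t\geq 4$, let $\kappa_t$ be the root in $(0,1)$ of
\[
1+x+\cdots+x^{t-2}=\frac{t-1}{2}.
\]
Thus $\kappa_4=(\sqrt3-1)/2\approx 0.366$, and in general $\kappa_t>(t-3)/(t-1)$.

\begin{theorem}\label{thm-main}
\begin{enumerate}
\item\label{item-all} Let $t\geq 3$ and $0\leq k\leq n-\delta-3$. If
\begin{equation}\label{eq-cond}
(n-\delta-k-1)\binom{k}{t-2}\leq\binom{n-\delta-2}{t-2},
\end{equation}
then every $G\in\calG(n,\delta,k)$ satisfies $i_t(G)\leq i_t(M(n,\delta,k))$. For $n\geq 2\delta+k$ this reads
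\[
i_t(G)\leq\binom{n-\delta}{t}+\binom{\delta+k}{t}-\binom{k}{t}.
\]
For $n=2\delta+k+2$ the conclusion holds if and only if \eqref{eq-cond} does.

\item\label{item-three} For $k\geq 1$, $n\geq 2\delta+k$ and $G\in\calG(n,\delta,k)$, we have
\[
i_3(G)\leq\binom n3-\frac{(n-k)\delta(n-1-\delta)}{2}.
\]
This bound is attained whenever $n-k$ is even.

\item\label{item-seq} Fix $t\geq 4$, $0<\beta_0<1/2$ and $0<\kappa<\kappa_t$. There is an $\varepsilon>0$ with the following property. Suppose that
\[
\delta\leq\beta_0 n\ \text{ and }\ k\leq\varepsilon n,
\qquad\text{or that}\qquad
\delta\leq\varepsilon n\ \text{ and }\ k\leq\kappa n,
\]
and let $0\leq\delta_1\leq\cdots\leq\delta_k\leq\delta$ be integers. If $G$ has degrees $d_1\leq\cdots\leq d_n$, with $d_i\geq\delta_i$ for $i\leq k$ and $d_{k+1}\geq\delta$, then
\begin{equation}\label{eq-seq}
i_t(G)\leq\binom{n-\delta}{t}+\binom{\delta}{t}
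+\sum_{i=1}^k\left[\binom{\delta-\delta_i+i-1}{t-1}-\binom{i-1}{t-1}\right].
\end{equation}
This bound is attained for every choice of $\delta_1,\ldots,\delta_k$. The statement is false for every $\kappa\in(\kappa_t,1)$.
\end{enumerate}
\end{theorem}

By part \ref{item-all}, for given values of $n-\delta$, $k$ and $t$, condition \eqref{eq-cond} says exactly when $M(n,\delta,k)$ is extremal for every $\delta$. It always holds for $k\leq 2t-5$. For fixed $t\geq4$ it holds up to $k=(1+o(1))(n-\delta)^{1-1/(t-2)}$, and for $t\geq 2+\log_2(n-\delta)$ it holds for all $k\leq(n-\delta-2)/2$. For $t=3$ it holds only for $k\leq1$, and part \ref{item-three} describes what happens beyond that.

In particular, the original bound of \cite{EG} survives under weaker hypotheses.

\begin{corollary}\label{cor-same}
Let $\delta\geq2$ and $n\geq t\geq 3$, and let $G$ have degrees $d_1\leq\cdots\leq d_n$. Then $i_t(G)\leq i_t(K_{\delta,n-\delta})$ in each of the following cases.
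\begin{enumerate}
\item $t>\delta$ and $d_{t-\delta}\geq\delta$.
\item $t\geq4$, $\delta\leq\beta_0n$ with $\beta_0<1/2$, $n$ is large in terms of $t$ and $\beta_0$, and $d_i\geq\delta-(t-1-i)$ for $1\leq i\leq t-1$.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first case every set of size $t$ contains a vertex of degree at least $\delta$, so we may assume $n-\delta\geq t$. Part \ref{item-all} then applies with $k=t-\delta-1$, since $n-\delta-k\geq\delta+1\geq 3$ and $\binom{k}{t-2}=0$. In the second case use part \ref{item-seq} with $k=t-2$ and $\delta_i=\max\{0,\delta-(t-1-i)\}$, for which the sum in \eqref{eq-seq} vanishes.
\end{proof}

These conditions are sharp: if $i$ vertices in the larger side of $K_{\delta,n-\delta}$ lose the same $t-i$ neighbors, a new independent set of size $t$ appears.

\medskip

Section \ref{sec-prelim} sets up the counting that we use, and Sections \ref{sec-all}, \ref{sec-three} and \ref{sec-seq} prove the three parts of Theorem \ref{thm-main} in order. The strategy of Section \ref{sec-all}, deleting a closed neighborhood chosen by averaging, is that of Chase \cite{Chase} and of Chao and Dong \cite{CD}. Their count goes the wrong way for sets containing exactly two non-exceptional vertices, and the main new step is to recover this loss exactly. Section \ref{sec-conclusion} lists what remains open.

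\medskip

\noindent{\bf Notation}: We write $N(v)$ and $N[v]$ for open and closed neighborhoods, $H[S]$ for an induced subgraph, and $\vee$ for the join of graphs. The number of cliques of size $i$ in $H$ is $q_i(H)$. A binomial coefficient with negative lower index is zero, and $x_+=\max\{x,0\}$.

\section{Preliminary remarks}\label{sec-prelim}

We will usually count cliques in the complement $H$ of $G$. Throughout we put $R=n-\delta$, so that degree at least $\delta$ in $G$ means degree at most $R-1$ in $H$. We need two standard consequences of the Kruskal--Katona theorem (see \cite[Exercise 13.31]{Lovasz}).

\begin{lemma}\label{lem-KK}
Let $p\geq2$ and $m\geq0$ be integers. If $q_p(H)>\binom mp$, then $q_i(H)\geq\binom mi$ for all $i\leq p$. Also, every graph $H$ satisfies $q_p(H)\leq(2q_2(H))^{p/2}/p!$.
\end{lemma}

Let $J$ be a graph on $d+1$ vertices, with a distinguished vertex $v$ that is adjacent to all the others. For $i\geq1$ define
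\[
\psi_i(J)=\sum_{Q}\ \sum_{z\in V(J)}\frac{1}{|N[z]\cap Q|},
\]
where $Q$ runs over the $i$-cliques containing $v$. Let $\alpha_i$ be the number of $i$-subsets of $V(J-v)$ that are not cliques. Let $\calD$ be the family of subsets of $V(J-v)$ that cannot be made into cliques by deleting at most one vertex, and let $\gamma_i$ be the number of members of $\calD$ of size $i$. The next lemma is a form of the count in \cite{CD} that keeps track of the slack.

\begin{lemma}\label{lem-load}
We have $\psi_1(J)=d+1$, $\psi_2(J)=\binom{d+1}{2}+\alpha_2$ and
\[
\psi_i(J)\leq\binom{d+1}{i}-\alpha_{i-1}-\gamma_i\qquad(i\geq3).
\]
Moreover $\psi_i(J\vee K_j)-\psi_i(J)\geq q_i(J\vee K_j)-q_i(J)$ for all $i\geq1$ and $j\geq0$.
\end{lemma}

\begin{proof}
The terms with $z\in Q$ contribute $1$ for each $Q$, for a total of $\binom{d}{i-1}-\alpha_{i-1}$. Group the other terms according to the $i$-set $Y=(Q\setminus\{v\})\cup\{z\}$. The contribution of $Y$ is $1$ if $Y$ is a clique, $2/(i-1)$ if it spans exactly one non-edge, and $1/(i-m)$ if its non-edges form a star with $m\geq2$ edges. In all other cases $Y\in\calD$ and the contribution is $0$. This gives the first three statements. It also shows that $\psi_i(J)-q_i(J)$ is the total contribution of those $Y$ that are not cliques, and this total cannot decrease on passing to $J\vee K_j$.
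\end{proof}

\section{Proof of Theorem \ref{thm-main}, part \ref{item-all} (all $t\geq3$)}\label{sec-all}

We first show that the surplus in $\psi_2$ is covered by the deficits in the other $\psi_i$. For $J$ as above and an integer $u\geq0$, set
\[
\Psi(J,u)=\sum_{i\geq1}\binom{u}{t-i}\psi_i(J).
\]

\begin{lemma}\label{lem-local}
If $d\geq2$ and $d\binom{u}{t-2}\leq\binom{u+d-1}{t-2}$, then $\Psi(J,u)\leq\binom{u+d+1}{t}-\binom ut$.
\end{lemma}

\begin{proof}
Write $c_i=\binom{u}{t-i}$. By Vandermonde's identity the hypothesis says that
\begin{equation}\label{eq-hyp}
\sum_{i\geq3}c_i\binom{d-1}{i-2}\geq(d-1)c_2.
\end{equation}
By the same identity and Lemma \ref{lem-load}, it suffices to prove
\begin{equation}\label{eq-goal}
\sum_{i\geq3}c_i(\alpha_{i-1}+\gamma_i)\geq c_2\alpha_2.
\end{equation}
If $c_3\geq c_2$ then the term $i=3$ is enough, so assume $c_3<c_2$. Then $c_2,\ldots,c_t$ are positive, and the ratios $c_{i+1}/c_i=(t-i)/(u-t+i+1)$ for $2\leq i\leq t$ are decreasing and less than $1$.

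For $Y\subseteq V(J-v)$ let $m(Y)$ be the number of non-edges in $Y$. If $Y$ is non-empty and not in $\calD$, then $m(Y)\leq|Y|-1$. For $Y\in\calD$ we have $|Y|\geq3$, and we put
\[
\rho(Y)=\frac{m(Y)}{|Y|-1}-1\leq\frac{|Y|}{2}-1.
\]
For $i\geq3$, double counting gives
\[
\frac{\alpha_2}{d-1}\binom{d-1}{i-2}=\sum_{|Y|=i-1}\frac{m(Y)}{i-2}
\leq\alpha_{i-1}+\sum_{Y\in\calD,\ |Y|=i-1}\rho(Y).
\]
So for any numbers $0\leq c_i'\leq c_i$, the left side of \eqref{eq-goal} is at least
\begin{equation}\label{eq-split}
\frac{\alpha_2}{d-1}\sum_{i\geq3}c'_i\binom{d-1}{i-2}
\ +\ \sum_{Y\in\calD}\left(c'_{|Y|}-\rho(Y)c'_{|Y|+1}\right).
\end{equation}

Suppose first that $c_3+(d-2)c_4/2\geq c_2$. Take $c'_i=c_i$ for $i\leq4$ and $c'_i=0$ otherwise. The first part of \eqref{eq-split} is then at least $c_2\alpha_2$. Every term of the second part is non-negative, since $c_3\geq c_4/2$.

Now suppose that $c_3+(d-2)c_4/2<c_2$. As the ratios are decreasing,
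\begin{equation}\label{eq-ratio}
c_{i+1}+\frac{d-2}{2}\,c_{i+2}\leq c_i\qquad\text{for all }i\geq2.
\end{equation}
Take $c'_i=c_i$ for all $i$. By \eqref{eq-hyp} we need only show that the second part of \eqref{eq-split} is non-negative. Give each $Y\in\calD$ weight $c_{|Y|}$. Let it keep $c_{|Y|+1}$ and send $c_{|Y|+2}/2$ to each of its $d-|Y|$ supersets with one more vertex, which is possible by \eqref{eq-ratio}. If $\rho(Y)\leq1$, the weight that $Y$ keeps is at least $\rho(Y)c_{|Y|+1}$. If $\rho(Y)>1$ then $m(Y)>2(|Y|-1)$, so no two vertices meet all the non-edges of $Y$. Hence $Y\setminus\{z\}\in\calD$ for every $z\in Y$, and $Y$ receives $|Y|c_{|Y|+1}/2\geq\rho(Y)c_{|Y|+1}$. This proves \eqref{eq-goal}.
\end{proof}

Now fix $R$, $k$ and $t$ satisfying \eqref{eq-cond}, and put $N=R-k\geq3$. We may assume $t\leq R$, since otherwise no graph in $\calG(n,\delta,k)$ has an independent set of size $t$. The function $f(d)=d\binom{R-1-d}{t-2}$ is positive for $1\leq d\leq R-t+1$, with $f(d+1)/f(d)$ decreasing in that range, and is zero for larger $d\leq R-1$. Condition \eqref{eq-cond} says that $f(N-1)\leq f(1)$. Since $N-1\geq2$, it follows that $f(d)\leq f(1)$ for $N-1\leq d\leq R-1$. Thus Lemma \ref{lem-local} applies whenever $u\leq k$ and $u+d+1=R$.

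Let $h(s)=\binom{k+s}{t}-\binom kt$. For $w=aN+b$ with $0\leq b\leq N$, let $F(w)=a\,h(N)+h(b)$. Then
\[
i_t(M(n,\delta,k))=\binom kt+F(n-k),
\]
and $F(w+1)-F(w)\geq\binom{k}{t-1}$ for all $w\geq0$.

Consider a graph $H$ with vertex partition $U\cup W$, where $|U|=k$ and every vertex of $W$ has degree at most $R-1$. For $S\subseteq W$ let $T(S)$ be the number of $t$-cliques that meet $S$. It suffices to show that $T(W)\leq F(|W|)$.

Take a counterexample with $w=|W|$ as small as possible. Clearly $w>N$, so we can write $w=aN+b$ with $a\geq1$ and $1\leq b\leq N$. Applying minimality to $H-S$ gives
\begin{equation}\label{eq-min}
T(S)>F(w)-F(w-|S|)\qquad\text{for every non-empty }S\subseteq W.
\end{equation}
In particular, each vertex of $W$ lies in more than $\binom{k+b-1}{t-1}$ cliques of size $t$, and so has degree at least $k+b$.

For $v\in W$ let $S_v=N[v]\cap W$ and $u_v=|N(v)\cap U|$. For each $z\in W$ and each $t$-clique $K$ meeting $S_z$, divide one unit equally among the vertices of $S_z\cap K$. This gives
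\begin{equation}\label{eq-avg}
\sum_{z\in W}T(S_z)=\sum_{v\in W}\sum_{K\ni v}\sum_{z\in S_v}\frac1{|S_z\cap K|}
\leq\sum_{v\in W}\Psi(H[S_v],u_v),
\end{equation}
because each $i$-clique of $H[S_v]$ containing $v$ equals $K\cap W$ for at most $\binom{u_v}{t-i}$ choices of $K$.

Fix $v\in W$, and write $J=H[S_v]$, $s=|S_v|$, $u=u_v$ and $j=R-s-u$. The two bounds on the degree of $v$ give $0\leq j<N-b$. We bring $J$ up to the size required by Lemma \ref{lem-local} by joining it to $K_j$. By Lemma \ref{lem-load}, $\Psi(J\vee K_j,u)-\Psi(J,u)$ is at least the number of $t$-cliques of $K_u\vee J\vee K_j$ that meet $K_j$.

The graph $K_u\vee(J-v)$ contains $H[N(v)]$, so it has more than $\binom{k+b-1}{t-1}$ cliques of size $t-1$. By Lemma \ref{lem-KK} it has at least as many cliques of each size up to $t-1$ as $K_{k+b-1}$ has. The number of $t$-cliques meeting $K_j$ is therefore at least $\binom{k+b+j}{t}-\binom{k+b}{t}=h(b+j)-h(b)$. Lemma \ref{lem-local} now yields
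\begin{align*}
\Psi(J,u)&\leq\binom Rt-\binom ut+h(b)-h(b+j)\\
&\leq h(N)+h(b)-h(b+j)+(k-u)\binom{k}{t-1}\\
&\leq F(w)-F(w-s),
\end{align*}
where the last step uses $w-s=(a-1)N+(b+j)-(k-u)$. By \eqref{eq-min} we get $\Psi(H[S_v],u_v)<T(S_v)$ for every $v\in W$, contradicting \eqref{eq-avg}. This proves the upper bound.

Finally, let $n=2\delta+k+2$, so that $n-k=2N-2$. Take two copies of $K_{N-1}$, add a perfect matching between them, and join the result to $K_k$. The complement of this graph is in $\calG(n,\delta,k)$, and its number of independent sets of size $t$ is
\[
\binom kt+2h(N-1)+(N-1)\binom{k}{t-2}.
\]
On the other hand
\[
i_t(M(n,\delta,k))=\binom kt+h(N)+h(N-2)=\binom kt+2h(N-1)+\binom{R-2}{t-2}.
\]
So $M(n,\delta,k)$ is not extremal when \eqref{eq-cond} fails.

\section{Proof of Theorem \ref{thm-main}, part \ref{item-three} ($t=3$)}\label{sec-three}

Here the argument of \cite{GLS} needs only a small change. Write $B(n,\delta)$ for the claimed bound, and use induction on $\delta$, the case $\delta=0$ being trivial. Choose a set $W$ of $n-k$ vertices of degree at least $\delta$ in $G$.

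If some $v\in W$ has degree at least $n-\delta$, then it lies in at most $\binom{\delta-1}{2}$ independent triples, and $G-v\in\calG(n-1,\delta-1,k)$. We are then done, because
\[
B(n,\delta)-B(n-1,\delta-1)=\binom\delta2+\frac{(k-1)(n-1-\delta)}{2}\geq\binom{\delta-1}{2}.
\]
Otherwise $\delta\leq d(v)\leq n-1-\delta$ for all $v\in W$, and Goodman's identity \cite{Goodman} gives
\[
i_3(G)+q_3(G)=\binom n3-\frac12\sum_{v}d(v)(n-1-d(v))\leq B(n,\delta).
\]
The same identity shows that the bound is attained by $k$ isolated vertices together with any triangle-free $\delta$-regular graph on $n-k$ vertices. A bipartite one exists when $n-k\geq2\delta$ is even.

\section{Proof of Theorem \ref{thm-main}, part \ref{item-seq} (prescribed degrees)}\label{sec-seq}

List the vertices in increasing order of degree in $G$. Put $e_v=\delta-\delta_i$ if $v$ is the $i$th vertex and $i\leq k$, and put $e_v=0$ otherwise. Then $v$ has degree at most $R-1+e_v$ in the complement $H$. Define
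\[
\Phi=\sum_{P\subseteq V(G),\ 1\leq|P|\leq t-1}\binom{\min_{v\in P}e_v}{t-|P|}.
\]
Grouping the sets $P$ by their last vertex shows that $\Phi$ equals the sum in \eqref{eq-seq}.

\subsection{Constructions}

Start from $K_{\delta,n-\delta}$. For $i\leq k$, let the $i$th vertex of the larger side keep only its edges to the first $\delta_i$ vertices of the smaller side. For small $\varepsilon$ we have $n-\delta-k\geq\delta$, so the degree conditions hold, and there are exactly $\Phi$ independent $t$-sets meeting both sides. Thus \eqref{eq-seq} is attained.

If $\kappa_t<\kappa<1$, take $\delta=1$, all $\delta_i=0$, and $k=(\kappa-o(1))n$ with $n-k$ even. The right side of \eqref{eq-seq} is $\binom nt-\binom{n-1}{t-1}+\binom{k}{t-1}$. A matching on $n-k$ vertices together with $k$ isolated vertices has at least $\binom nt-\frac{n-k}{2}\binom{n-2}{t-2}$ independent $t$-sets. This is larger for large $n$, since $(t-1)(1-\kappa)/2<1-\kappa^{t-1}$.

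\subsection{Finding an almost complete subgraph}

Suppose that no $\varepsilon$ works, and take a sequence of counterexamples with $\varepsilon\to0$. The case $k=0$ is Theorem \ref{thm-known} and the case $\delta=0$ is trivial, so $k,\delta\geq1$ and $n\to\infty$. Passing to a subsequence, we may assume that $\delta/R\to\beta<1$ and that one of the following holds:
\[
\text{(A)}\quad\beta=0\text{ and }k\leq\kappa n;\qquad\qquad
\text{(B)}\quad\beta>0\text{ and }k=o(n).
\]
All $o(\cdot)$ estimates refer to this sequence and are uniform over vertices. Put
\[
\ell=\frac{R^{t-2}}{(t-2)!},\qquad\theta=\frac{R^{t-1}}{(t-1)!}=\frac{R\ell}{t-1}.
\]
The next lemma uses the convexity argument by which \cite{GLS} reduces larger $t$ to $t=3$.

\begin{lemma}\label{lem-dense}
There is a set $C$ with $(1-o(1))R\leq|C|\leq R$ such that, in $H$, each vertex of $C$ has $o(R)$ non-neighbors in $C$, and $o(R^2)$ edges leave $C$.
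\end{lemma}

\begin{proof}
It is enough to find $(1-o(1))R$ vertices, at most $R$ in number, that span $o(R^2)$ non-edges. Discarding $o(R)$ of them then gives the first property. The second follows in case (A) because $n=(1+o(1))R$, and in case (B) because all but $o(R)$ vertices have degree less than $R$.

In case (A) we have $q_t(H)>\binom Rt=(1-o(1))\binom nt$, so $H$ itself has $o(R^2)$ non-edges.

In case (B), delete the first $k$ vertices to obtain $H'$. This graph has $(1+\beta+o(1))R$ vertices, maximum degree less than $R$, and $q_t(H')\geq(1+\beta^t-o(1))R^t/t!$. Let the number of triangles of $H'$ at $v$ be $\tau(v)R^2/2$, so that $\tau(v)\leq1$. By Lemma \ref{lem-KK}, $v$ lies in at most $\tau(v)^{(t-1)/2}\theta$ cliques of size $t$ in $H'$. Together with Theorem \ref{thm-known} for triangles, this gives
\[
\sum_v\tau(v)^{(t-1)/2}\geq(1+\beta^t-o(1))R,\qquad
\sum_v\tau(v)\leq(1+\beta^3+o(1))R.
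\]

For fixed $0\leq\tau_0<\beta^2$, only $o(R)$ vertices have $\tau(v)\leq\tau_0$. Otherwise we could delete $\lfloor\zeta R\rfloor$ of them, for a small fixed $\zeta>0$, and retain at least
\[
\left(1+\beta^t-t\zeta\tau_0^{(t-1)/2}-o(1)\right)R^t/t!
\]
cliques of size $t$. This exceeds the bound $(1+(\beta-\zeta)^t+o(1))R^t/t!$ from Theorem \ref{thm-known}.

Suppose that along a subsequence $\max_v\tau(v)\leq\tau_1$, where $\beta^2<\tau_1<1$. The chord of the convex function $x^{(t-1)/2}$ over $[\beta^2,\tau_1]$ has slope $\sigma<(1-\beta^{t-1})/(1-\beta^2)$. Bounding the function by this chord gives
\[
\sum_v\tau(v)^{(t-1)/2}\leq\left((1+\beta)\beta^{t-1}+\sigma(1-\beta^2)+o(1)\right)R.
\]
The constant here is less than $1+\beta^t$, a contradiction. So some vertex has $\tau(v)=1-o(1)$, and its neighborhood in $H'$ is the required set.
\end{proof}

\subsection{Free edges and extra edges}\label{subsec-free}

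From now on all adjacencies are in $H$. Let $p_v=|N(v)\cap C|/R$. Let $A$ consist of $R$ vertices with the largest values of $p_v$, and let $B$ consist of the other $\delta$ vertices. By Lemma \ref{lem-dense}, $A$ and $C$ differ in $o(R)$ vertices. So each vertex $v$ has $(p_v+o(1))R$ neighbors in $A$, and there are $o(R^2)$ edges between $A$ and $B$. For a suitable $\xi=o(1)$, all but $o(R)$ vertices therefore have at most $\xi R$ neighbors on the other side of the partition. Call these vertices {\em ordinary}.

Fix a sufficiently small $\eta>0$. Constants implicit in $O(\eta)$ will depend only on $t$. Set
\[
L=\{v\in A:p_v\geq1-\eta\},\qquad Z=A\setminus L.
\]
Then $|Z|=o(R)$, and each vertex of $L$ has at most $2\eta R$ non-neighbors in $A$.

A vertex $v\in A$ lying in $m_v$ non-edges of $A$ has at most $e_v+m_v$ edges to $B$. Declare $\min\{e_v,|N(v)\cap B|\}$ of these edges {\em free}, giving priority to those whose end in $B$ is not ordinary, and call the rest {\em extra}. Assign the extra edges at $v$ to distinct non-edges of $A$ at $v$. Note that if $e_v\geq\eta R$, then every extra edge at $v$ ends at an ordinary vertex of $B$.

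Consider $t$-cliques that meet both $A$ and $B$ and contain no extra edge. The number of these with a given intersection $P$ with $A$ is at most the term of $\Phi$ indexed by $P$. We will therefore reach a contradiction if we show that the number of $t$-cliques containing an extra edge is at most the total {\em credit}. By this we mean the number of $t$-subsets of $A$ or of $B$ that are not cliques, plus the terms of $\Phi$ for which $P$ is not a clique in $A$.

Every vertex $z$ has at most $\min\{\delta,\,e_z+(1-p_z+o(1))R\}$ neighbors in $B$. By convexity it follows that
\begin{equation}\label{eq-convex}
\binom{|N(z)\cap B|}{t-1}-\binom{e_z}{t-1}
\leq\left(\beta^{t-1}-(p_z+\beta-1)_+^{t-1}+o(1)\right)\theta.
\end{equation}
We will use the following disjoint portions of the credit.
\begin{itemize}
\item Each non-edge $vv'$ in $L$ has credit $(1-O(\eta))\ell+\binom{\min\{e_v,e_{v'}\}}{t-2}$. The first term counts $t$-subsets of $L$ in which $vv'$ is the only non-edge, and the second comes from $\Phi$.
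\item Each $z\in Z$ has credit $(1-p_z^{t-1}-o(1))\theta$, from sets consisting of $z$ and $t-1$ vertices of $L$ that are not all adjacent to $z$.
\item Each $z\in B$ has credit at least $((p_z+\beta-1)_+^{t-1}-o(1))\theta$. Only the $o(R)$ vertices with $p_z>1-\beta$ matter here. For each of them take the term $\binom{e_z}{t-1}$ of $\Phi$, and the $t$-subsets of $B$ that contain $z$, a non-neighbor of $z$, and no other such vertex. The bound then follows from \eqref{eq-convex}.
\end{itemize}

\subsection{Cliques containing an extra edge}

Put $\mu=1+\kappa+\cdots+\kappa^{t-2}$ in case (A) and $\mu=1-\beta^{t-1}$ in case (B). In both cases $0<\mu<(t-1)/2$. For $0\leq p\leq1$ let
\[
\phi(p)=p^{t-1}-(p+\beta-1)_+^{t-1}.
\]
Since $t\geq4$ and $\beta<1$, this function is strictly convex. In case (B) we have $\phi(0)=0$ and $\phi(1)=\mu$, and so
\begin{equation}\label{eq-phi}
\phi(p)<\mu p\qquad\text{for }0<p<1.
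\end{equation}
We charge the $t$-cliques containing an extra edge to the extra edges, distinguishing three types.

\medskip

\noindent{\em Type 1: at least two vertices on each side.} Such a clique contains an edge between $A$ and $B$ that is disjoint from a given extra edge. So each extra edge lies in $o(R^2)R^{t-4}=o(\ell)$ of them.

\medskip

\noindent{\em Type 2: exactly one vertex in $A$.} An extra edge at $v\in L$ lies in at most $\binom{|N(v)\cap B|}{t-2}\leq((e_v/R)^{t-2}+O(\eta))\ell$ such cliques, and in $o(\ell)$ of them if $v$ is ordinary. For $z\in Z$, the total over all extra edges at $z$ is at most the right side of \eqref{eq-convex}.

\medskip

\noindent{\em Type 3: exactly one vertex $z$ in $B$.} Suppose that $z$ has $g$ edges to $A$, of which $f<g$ are free. Note that $f\leq k$. The number of cliques of this type at $z$ is at most
\[
\binom{g}{t-1}-\binom{f}{t-1}\leq\frac{g^{t-1}-f^{t-1}}{(t-1)!}
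=(g-f)\frac\theta R\sum_{i=0}^{t-2}\Big(\frac gR\Big)^i\Big(\frac fR\Big)^{t-2-i}.
\]
Subtract the credit of $z$, and share whatever remains equally among the $g-f$ extra edges at $z$. We claim that each of them is charged at most
\begin{equation}\label{eq-charge}
\left(\min\{\mu,(t-1)p_z^{t-2}\}+o(1)\right)\frac\theta R.
\end{equation}
Indeed, the sum above is always at most $(t-1)p_z^{t-2}+o(1)$, and in case (A) it is at most $\mu+o(1)$. This leaves case (B) with $(t-1)p_z^{t-2}>\mu$. There $p_z$ is bounded away from zero and $g-f=(p_z+o(1))R$, while the amount remaining after the credit is at most $(\phi(p_z)+o(1))\theta\leq(\mu p_z+o(1))\theta$. This proves the claim. In particular, the charge is $o(\ell)$ if $z$ is ordinary.

\medskip

Every extra edge either is assigned to a non-edge in $L$, or is assigned to a non-edge meeting $Z$. It remains to compare charges with credits in these two cases.

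First let $vv'$ be a non-edge in $L$, with $e_v\geq e_{v'}$. It is assigned at most one extra edge at each end. If $e_v<\eta R$, their total charge is at most
\[
\left(\frac{2\mu}{t-1}+O(\eta)\right)\ell.
\]
If $e_v\geq\eta R$, then we are in case (B), and an extra edge at $v$ has type 3 charge $o(\ell)$. After we subtract $\binom{e_{v'}}{t-2}$ and use $e_v\leq\delta$, the total charge is at most
\[
\left(\beta^{t-2}+\frac{1-\beta^{t-1}}{t-1}+O(\eta)\right)\ell.
\]
We have $2\mu/(t-1)<1$ and $(1-\beta^{t-1})/(t-1)<1-\beta\leq1-\beta^{t-2}$. So for small $\eta$ the credit of $vv'$ covers its charge in both situations.

Next let $z\in Z$ and $p=p_z$. We make $z$ pay for the extra edges at $z$, and for the at most $(1-p+o(1))R$ extra edges at vertices of $L$ that are assigned to non-edges containing $z$. The type 1 charges total $o(\theta)$. All but $o(R)$ edges in the first group have an ordinary end in $B$, so their type 3 charges total $o(\theta)$. All but $o(R)$ edges in the second group have an ordinary end in $L$, so their type 2 charges total $o(\theta)$. By the choice of $A$, every $z'\in B$ has $p_{z'}\leq p$. Hence, by \eqref{eq-convex} and \eqref{eq-charge}, the charge to $z$ minus its credit is at most $(\Gamma(p)-1+o(1))\theta$, where
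\[
\Gamma(p)=\phi(p)+\beta^{t-1}+(1-p)\min\{\mu,(t-1)p^{t-2}\}.
\]
We claim that $\Gamma(p)<1$ for $0\leq p<1$. In case (A), $\Gamma(p)\leq p^{t-1}+(t-1)p^{t-2}(1-p)<1$ by the binomial theorem. In case (B), $\Gamma(0)=\beta^{t-1}<1$, and for $0<p<1$ inequality \eqref{eq-phi} gives $\Gamma(p)<\mu+\beta^{t-1}=1$. By continuity $\Gamma$ is bounded away from $1$ on $[0,1-\eta]$, so for large $n$ the credit of $z$ covers its charge.

Thus $q_t(H)\leq\binom Rt+\binom\delta t+\Phi$ for large $n$. This contradicts the choice of the sequence and completes the proof of Theorem \ref{thm-main}.

\section{Concluding remarks}\label{sec-conclusion}

For fixed $t\geq4$, the number of exceptional vertices that $M(n,\delta,k)$ tolerates while remaining extremal depends strongly on $\delta$. It is $(\kappa_t+o(1))n$ when $\delta=1$ and at least that when $\delta=o(n)$. It is linear in $n$ when $\delta\leq\beta_0n$ with $\beta_0<1/2$, and has order $n^{1-1/(t-2)}$ when $n=2\delta+k+2$. We have not found the constant in the intermediate range, nor, for $t\geq4$, the maximum beyond these thresholds.

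\begin{question}
For fixed $t\geq4$ and $0<\beta_0<1/2$, with $\delta\sim\beta_0n$, up to what value of $k/n$ does $M(n,\delta,k)$ maximize $i_t$ over $\calG(n,\delta,k)$?
\end{question}

Part \ref{item-all} of Theorem \ref{thm-main} needs no assumption that $n$ is large, but it covers only the case $\delta_1=\cdots=\delta_k=0$ of \eqref{eq-seq}. Our proof for general $\delta_i$ needs $n$ to be large and $\delta/n$ to stay away from $1/2$.

\begin{question}
For $t\geq4$, does \eqref{eq-seq} hold for all $\delta_1,\ldots,\delta_k$ whenever $n\geq2\delta+k$, $k\leq n-\delta-3$ and \eqref{eq-cond} holds?
\end{question}

\begin{thebibliography}{99}

\bibitem{ACM} J. Alexander, J. Cutler and T. Mink, Independent sets in graphs with given minimum degree, {\em Electron. J. Combin.} {\bf 19}(3) (2012), P37.

\bibitem{CC} D. Chakraborti and D. Q. Chen, Many cliques with few edges and bounded maximum degree, arXiv:2003.07943.

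\bibitem{CD} T.-W. Chao and Z. Dong, A simple proof of the Gan--Loh--Sudakov conjecture, {\em Electron. J. Combin.} {\bf 29}(3) (2022), P3.59.

\bibitem{CDSY} T.-W. Chao, Z. Dong, Z. Shen and N. Yang, Many cliques with small degree powers, preprint, 2024.

\bibitem{Chase} Z. Chase, The maximum number of triangles in a graph of given maximum degree, {\em Adv. Comb.} (2020), Paper 10.

\bibitem{EG} J. Engbers and D. Galvin, Counting independent sets of a fixed size in graphs with a given minimum degree, {\em J. Graph Theory} {\bf 76} (2014), 149--168.

\bibitem{Galvin} D. Galvin, Two problems on independent sets in graphs, {\em Discrete Math.} {\bf 311} (2011), 2105--2112.

\bibitem{GLS} W. Gan, P.-S. Loh and B. Sudakov, Maximizing the number of independent sets of a fixed size, {\em Combin. Probab. Comput.} {\bf 24} (2015), 521--527.

\bibitem{Goodman} A. W. Goodman, On sets of acquaintances and strangers at any party, {\em Amer. Math. Monthly} {\bf 66} (1959), 778--783.

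\bibitem{KN} R. Kirsch and JD Nir, A localized approach to generalized Tur\'an problems, arXiv:2301.05678.

\bibitem{KR} R. Kirsch and A. J. Radcliffe, Maximizing the density of $K_t$'s in graphs of bounded degree and clique number, arXiv:1712.07769.

\bibitem{LM} H.-F. Law and C. McDiarmid, On independent sets in graphs with given minimum degree, {\em Combin. Probab. Comput.} {\bf 22} (2013), 874--884.

\bibitem{Lovasz} L. Lov\'asz, {\em Combinatorial Problems and Exercises}, North-Holland, 1979.

\bibitem{ZP} X. Zhao and Y. Peng, Exact clique counts in graphs with a forbidden tree, arXiv:2608.25746.

\end{thebibliography}

\end{document}
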